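\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\hypersetup{citecolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\vv}{\mathsf v}
\newcommand{\ww}{\mathsf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
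\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\title[Twisted products of polyptych lattices]{Twisted products of polyptych lattices and the detropicalization of cone extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Escobar, Harada and Manon associate a strict dual pair of polyptych lattices to two Gorenstein PL cones, and show that it is detropicalizable when the inputs are. We realize their extension as a special case of a \textbf{twisted product} of two arbitrary strict dual pairs, and we determine exactly which twists give strict dual pairs. This yields cone extensions of every codimension, with explicit detropicalizations. We prove that a cone extension is detropicalizable if and only if its inputs are. For trivial inputs we characterize the detropicalizable twisted products, and we obtain non-detropicalizable strict dual pairs in every rank at least $4$. Finally, the detropicalizability hypothesis of Escobar, Harada and Manon can be omitted precisely in the range where both inputs have rank at most $3$.
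\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Polyptych lattices were defined by Escobar, Harada and Manon \cite{EHM}. They are systems of lattices related by piecewise-linear mutations. A strict dual pair of them plays the role of the character and cocharacter lattices of a torus, and a detropicalization plays the role of its coordinate ring. Neither duals nor detropicalizations come with the definition. They were constructed for a family $\MM_{d,r}$ in \cite[Section 8]{EHM}, for rank-$2$ examples with two charts by Cook, Escobar, Harada and Manon \cite{CEHM} (see also Oda \cite{Oda}), and for certain marked posets by Fujita and Higashitani \cite{FH}.

The closest earlier work is the Gorenstein PL cone extension of \cite{EHMcone}. Its input consists of two strict dual pairs $(\MM_i,\NN_i)$ of ranks $r_i\ge2$, with a strongly chart-convex Gorenstein PL cone in each $\MM_i$. Its output is a strict dual pair $(\E,\F)$ of rank $r_1+r_2-1$. By \cite[Theorem 4.17]{EHMcone}, if all four inputs have detropicalizations with convex adapted bases, then so do $\E$ and $\F$. We use the word \emph{detropicalizable} in this sense. It is equivalent to having a finitely generated detropicalization (Lemmas~\ref{lem:constants} and~\ref{lem:subduction}).

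In this manuscript we remove the assumptions on the cones and the ranks, and we settle the role of the detropicalizability hypothesis. Given a piecewise bilinear function $\Phi$ on $\MM_1\times\MM_2$, which we call a \textbf{coupling}, we pair the sets $\E_\Phi=\MM_1\times\NN_2$ and $\F_\Phi=\MM_2\times\NN_1$ by
\begin{equation}\label{eq:pairing}
\pr{(u,v)}{(y,x)}_\Phi=\pr ux+\pr yv-\Phi(u,y).
\end{equation}
A coupling is \textbf{separable} if it is a finite sum of products $\psi(u)\phi(y)$ of integral concave functions. It is \textbf{positive} if its mixed second differences are nonnegative, which is a weaker condition (Definition~\ref{def:coupling}).

\medskip
\noindent\textbf{Main Theorem.} (Theorems~\ref{thm:dual}, \ref{thm:formula}, \ref{thm:converse}, \ref{thm:trivial} and~\ref{thm:range}.)
Let $(\MM_1,\NN_1)$ and $(\MM_2,\NN_2)$ be strict dual pairs of any ranks $r_1,r_2$, and let $\Phi$ be a coupling.
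\begin{enumerate}
\item[(A)] The pairing \eqref{eq:pairing} makes $(\E_\Phi,\F_\Phi)$ a strict dual pair if and only if $\Phi$ is positive. Splitting off a trivial factor for suitable separable $\Phi$ gives cone extensions of codimension $k$ and rank $r_1+r_2-k$. Those with $k=1$ include all Gorenstein PL cone extensions.
\item[(B)] Let $\Phi$ be positive. If $\E_\Phi$ is detropicalizable, then so are $\MM_1$ and $\NN_2$. For separable $\Phi$ the converse holds, with an explicit algebra and basis. In particular, a cone extension $\E$ is detropicalizable if and only if $\MM_1$ and $\NN_2$ are.
\item[(C)] If the inputs are trivial and $\Phi$ is positive, then $\E_\Phi$ is detropicalizable if and only if $\Phi$ is separable. In every rank at least $4$ there is a strict dual pair neither member of which is detropicalizable.
\item[(D)] Let $r_1,r_2\ge2$. If $\max(r_1,r_2)\le3$, then both members of every Gorenstein PL cone extension with these input ranks are detropicalizable. If $\max(r_1,r_2)\ge4$, then there is one for which neither member is.
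\end{enumerate}
\medskip

We know of no earlier example of a non-detropicalizable strict dual pair. The proof of (D) includes a classification of strict dual pairs of rank $2$.

Several ideas come from elsewhere. Our formula in (B) extends that of \cite{EHMcone}; for trivial $\MM_1$ it is an instance of the polyhedral divisors of Altmann and Hausen \cite{AH}. Positivity of a coupling is an analogue of the positivity of monodromy in Gross and Siebert \cite{GS}. The difference between separable and positive couplings parallels that between the minimal and maximal tensor products of cones \cite{ALPP}. Our example in (C) combines the Popescu--Rohrlich box \cite{PR} with the two Minkowski decompositions of a hexagon, familiar from Altmann \cite{Alt}. The proof of (D) uses an argument modelled on broken lines \cite{GHKK}, and the rank-$2$ recurrences of Fomin and Zelevinsky \cite{FZ} and Chekhov and Shapiro \cite{CS}. For the related classification of log Calabi--Yau surfaces, see Mandel \cite{Man}.

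Section~\ref{sec:prelim} gives criteria for recognizing strict dual pairs and detropicalizations. We prove (A) in Section~\ref{sec:construction}, (B) and (C) in Section~\ref{sec:detrop}, and (D) in Section~\ref{sec:low}. Section~\ref{sec:examples} contains examples and two questions that we leave open.

\section{Preliminaries and first results}\label{sec:prelim}

Throughout, $\K$ is an algebraically closed field, and polyptych lattices are finite and defined over $\Z$. A piecewise-linear function is linear on the cones of a complete rational fan. It is \emph{integral} if it takes integer values on lattice elements.

\begin{definition}\cite[Definitions 2.1, 3.1, 4.1]{EHM}
A \textbf{polyptych lattice} $\MM$ of rank $r$ is a set with finitely many bijections $\pi_\alpha\colon\MM\to M_\alpha$ onto lattices of rank $r$, its \textbf{charts}, such that the \textbf{mutations} $\pi_\beta\pi_\alpha^{-1}$ are piecewise linear. It is \textbf{trivial} if it has one chart. Addition in the chart $\alpha$ is written $+_\alpha$. The \textbf{mutation fan} $\Sigma(\MM)$ is the coarsest complete fan on whose cones all mutations are linear. The intersection of its cones is the \textbf{lineality space}.

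A \textbf{point} is a positively homogeneous function $p\colon\MM\to\Z$ with $p(m)+p(m')=\min_\alpha p(m+_\alpha m')$. Real points of $\MM_\R$ are defined likewise.

A \textbf{strict dual pair} $(\MM,\NN)$ carries a continuous pairing $\MM_\R\times\NN_\R\to\R$ for which $\vv(m)=\pr m\cdot$ and $\ww(n)=\pr\cdot n$ are real points. We require that $\ww$ be a bijection from $\NN$ to the points of $\MM$, and that
\[
\alpha\mapsto C_\alpha:=\{n\in\NN_\R\mid \ww(n)\text{ is linear in the chart }\alpha\}
\]
be a bijection from the charts of $\MM$ to the maximal cones of $\Sigma(\NN)$. We require the same with $\MM$ and $\NN$ exchanged.
\end{definition}

We use the following facts, and their versions with $\MM$ and $\NN$ exchanged.
\begin{enumerate}
\item[(F1)] Each $\ww(n)$ is concave in every chart and linear in at least one. The pairing is bilinear on products of cones of the mutation fans.
\item[(F2)] The map $m\mapsto\vv(m)|_{C_\alpha}$ induces a linear isomorphism $M_\alpha\to\Hom(C_\alpha\cap\NN,\Z)$.
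\item[(F3)] If $\vv(m')\ge\vv(m)$, then $m'=m$. For a piecewise-linear $q$, the set $\{m\in\MM_\R\mid\vv(m)\ge q\}$ is bounded.
\end{enumerate}
Here (F1) is immediate and (F2) is \cite[Lemma 2.22]{EHMcone}. For (F3), take a chart where $\vv(m)$ is linear. There $\vv(m')-\vv(m)$ is concave, homogeneous and nonnegative, hence zero. Boundedness holds because, as $m$ ranges over a maximal cone, the $\vv(m)$ are linear in one fixed chart.

We call $n\in\NN_\R$ \textbf{generic} if $\ww(n)$ is injective on $\MM$. Generic elements are dense, by (F2). A piecewise-linear function on $\MM_\R$ is \textbf{concave} if it is concave in every chart.

\begin{lemma}\label{lem:concave}
Let $q$ be linear on the maximal cones $C$ of a fan refining $\Sigma(\MM)$. Let $n_C\in\NN_\R$ be the element with $\ww(n_C)=q$ on $C$. Then $q$ is concave if and only if $q\le\ww(n_C)$ for all $C$, and in that case $q=\min_C\ww(n_C)$. If $q$ is integral, then $n_C\in\NN$.
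\end{lemma}

\begin{proof}
Existence and integrality of $n_C$ follow from (F2). If $q$ is concave, then $q\le\ww(n_C)$, as one sees in a chart where $\ww(n_C)$ is linear. Conversely, these inequalities give $q=\min_C\ww(n_C)$, which is concave.
\end{proof}

Our first criterion recovers a strict dual pair from its pairing. Let $M,N$ be lattices. Cover $M_\R$ and $N_\R$ by finitely many full-dimensional rational polyhedral cones, denoted $C$ and $D$ respectively. Consider a pairing $M_\R\times N_\R\to\R$ that is integer-valued on $M\times N$ and bilinear on each $C\times D$. Let $\pi_D(m)\in N_\R^*$ be the linear function agreeing with $\pr m\cdot$ on $D$, and define $\pi_C(n)\in M_\R^*$ similarly. We call the pairing \textbf{strict} if it comes from a strict dual pair with underlying sets $M,N$ and piecewise-linear chart maps.

\begin{proposition}\label{prop:recognition}
The pairing is strict if and only if the following hold.
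\begin{enumerate}
\item[(R1)] Each $\pi_D$ and each $\pi_C$ is bijective, both over $\R$ and over $\Z$.
\item[(R2)] All functions $\pr\cdot n\circ\pi_D^{-1}$ and $\pr m\cdot\circ\pi_C^{-1}$ are concave.
\end{enumerate}
The charts are then the $\pi_D$ and the $\pi_C$, up to linear isomorphisms and repetitions.
\end{proposition}

\begin{proof}
Suppose the pairing is strict. Choose a full-dimensional subcone of $D$ that lies in some $C_\alpha$ and on which the chart maps are linear. By (F2), $\pi_D$ is the chart $\pi_\alpha$ up to a lattice isomorphism. Every chart arises in this way, and (R1) and (R2) follow.

Assume (R1) and (R2). Each $\pi_D$ is linear on each $C$, so the $\pi_D$ define a polyptych lattice $\MM$. Among charts that differ by linear maps we keep only one. Define $\NN$ similarly. By (R2),
\[
\pr{m+_Dm'}n\ge\pr mn+\pr{m'}n,
\]
with equality if $n\in D$. Hence $\ww(n)$ is a point.

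Fix $C$ and a lattice element $c$ in its interior. Any point $p$ is linear on $C$. For $\lambda\gg0$ all $m+_D\lambda c$ lie in $C$, and $p(m)=\min_Dp(m+_D\lambda c)-p(\lambda c)$. So $p$ is determined by $p|_C$. By (R1), $\ww$ is therefore a bijection onto the set of points, over $\Z$ and over $\R$.

Let $h$ be the sum of the $\ww(n)$ over finite generating sets of all the cones $D$. It is concave, so its domains of linearity in a chart $\pi_D$ form a complete rational fan. On a cone of this fan every summand of $h$ is linear, hence so is every mutation. Conversely, $h$ is linear on any cone on which all mutations are linear. Thus this fan is $\Sigma(\MM)$. Each $C$ lies in a unique maximal cone $\widetilde C$ of it, and every maximal cone arises in this way.

We claim that $\vv(m)$ is linear in $\pi_C$ if and only if $m\in\widetilde C$. If $m\in\widetilde C$, then $\vv(m)=\vv(m+\lambda c)-\vv(\lambda c)$, and $m+\lambda c\in C$ for $\lambda\gg0$. This gives linearity. Conversely, the $\vv(c')$ with $c'\in C$ form a full-dimensional cone in the space of functions linear in $\pi_C$. So if $\vv(m)$ is linear, then $\vv(m)+\vv(\lambda c)=\vv(c')$ for some $\lambda\gg0$ and $c'\in C$. Hence $m+_D\lambda c=c'$ and $h(m)=h(c')-h(\lambda c)$. Thus $h$ agrees at $m$ with the linear extension of $h|_C$, which means $m\in\widetilde C$.

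By the claim, $\pi_C$ and $\pi_{C'}$ differ by a linear map exactly when $\widetilde C=\widetilde{C'}$. This gives the required bijection between charts and maximal cones. The remaining axioms follow by symmetry.
\end{proof}

\begin{definition}\cite[Definitions 6.3, 6.5]{EHM}
Let $(\MM,\NN)$ be a strict dual pair of rank $r$. A \textbf{valuation} on a $\K$-domain $\Aa$ assigns to each $f\ne0$ a function $\nu(f)$ on $\NN_\R$ that is a minimum of finitely many $\vv(m)$ with $m\in\MM$. It satisfies $\nu(\K^*)=0$, $\nu(ff')=\nu(f)+\nu(f')$ and $\nu(f+f')\ge\min(\nu(f),\nu(f'))$. We write $\nu_n(f)=\nu(f)(n)$.

The pair $(\Aa,\nu)$ is a \textbf{detropicalization} of $\MM$ if $\Aa$ is Noetherian of dimension $r$ and every $\vv(m)$ is a value. A basis $\{b_m\}_{m\in\MM}$ is \textbf{convex adapted} if
\begin{equation}\label{eq:adapted}
\nu\Big(\sum\lambda_mb_m\Big)=\min\{\vv(m)\mid\lambda_m\ne0\}.
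\end{equation}
As in \cite{EHMcone}, such bases are indexed by $\MM$. We call $\MM$ \textbf{detropicalizable} if it has a detropicalization with such a basis.
\end{definition}

Here the canonical semialgebra of $\MM$ is identified with a semialgebra of functions on $\NN_\R$, as in \cite[Proposition 4.10]{EHM}. The next two lemmas use standard arguments; compare \cite[Lemma 4.8]{EHMcone} and the subduction algorithm in \cite{KM}.

\begin{lemma}\label{lem:constants}
Let $\Aa$ be a commutative $\K$-algebra with basis $\{b_m\}_{m\in\MM}$, and define $\nu$ by \eqref{eq:adapted}. The following are equivalent.
\begin{enumerate}
\item $(\Aa,\nu)$ is a detropicalization.
\item $\nu(ff')=\nu(f)+\nu(f')$ for all nonzero $f,f'$.
\item Every $b_{m''}$ occurring in $b_mb_{m'}$ satisfies $\vv(m'')\ge\vv(m)+\vv(m')$, and every $b_{m+_\alpha m'}$ occurs.
\end{enumerate}
In this case $\Aa$ is finitely generated, and
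\begin{equation}\label{eq:single}
\vv(m)+\vv(m')=\vv(m'')\quad\Longrightarrow\quad b_mb_{m'}\in\K^*b_{m''}.
\end{equation}
Moreover, for each chart of $\NN$, some localization of $\Aa$ is a Laurent polynomial ring whose units have valuations linear in that chart.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Condition (2) gives the inequality in (3), and evaluating at a generic $n\in C_\alpha$ shows that $b_{m+_\alpha m'}$ occurs. Assume (3) and let $n\in C_\alpha$ be generic. If $b_m,b_{m'}$ are the terms of $f,f'$ with least $\nu_n$, then $b_{m+_\alpha m'}$ is the unique such term of $ff'$. So $\nu_n$ is multiplicative, and (2) follows by continuity.

Assume (2). Then $\Aa$ is a domain, and (F3) gives \eqref{eq:single} and $b_0\in\K^*$. Gordan's lemma, applied to the cones of $\Sigma(\MM)$, shows that $\Aa$ is finitely generated.

Let $c$ be a lattice element interior to a maximal cone $C$. If $b_{m_k}$ occurs in $b_c^kb_m$, then $\vv(m_k/k)\ge\vv(c)+\vv(m)/k$. By (F3), $m_k/k\to c$. Hence for large $k$ the product $b_c^kb_m$ lies in the span $\Aa_C$ of the basis elements indexed by $C$. Thus $\Aa[b_c^{-1}]=\Aa_C[b_c^{-1}]$. By \eqref{eq:single}, this ring is graded by the lattice generated by $C\cap\MM$, and each graded piece is spanned by a unit. It is therefore a Laurent polynomial ring in $r$ variables. This proves (1) and the last assertion.
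\end{proof}

\begin{lemma}\label{lem:subduction}
Let $\nu$ be a valuation on a $\K$-domain $\Aa$. Suppose that for each $m\in\MM$ we are given $b_m\in\Aa$ with $\nu(b_m)=\vv(m)$. If $\nu_n$ has residue field $\K$ for some generic $n$, then $\{b_m\}$ is a convex adapted basis. This applies to every finitely generated detropicalization.
\end{lemma}

\begin{proof}
The $b_m$ have distinct values under $\nu_n$, so they are independent. For $f\ne0$, the set $P(f)=\{m\in\MM\mid\vv(m)\ge\nu(f)\}$ is finite by (F3). Choose $m\in P(f)$ with $\nu_n(f)=\pr mn$, and $\lambda\in\K$ with $\nu_n(f-\lambda b_m)>\nu_n(f)$. Then either $f=\lambda b_m$ or $P(f-\lambda b_m)\subseteq P(f)\setminus\{m\}$. By induction, $f$ lies in the span of the $b_m$ with $m\in P(f)$. This gives \eqref{eq:adapted}.

For a finitely generated detropicalization, the value group of $\nu_n$ has rational rank $r$, which is the transcendence degree of $\Frac\Aa$. By Abhyankar's inequality the residue field is algebraic over $\K$, hence equal to $\K$.
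\end{proof}

\section{Construction of a twisted product}\label{sec:construction}

\subsection{Preliminary notation and definitions}

Fix strict dual pairs $(\MM_1,\NN_1)$ and $(\MM_2,\NN_2)$. We use the letters $u,x,y,v$ for elements of $\MM_1,\NN_1,\MM_2,\NN_2$ respectively. For a function $f$ and a chart $\tau$, put
\[
\delta^\tau_{u,u'}f=f(u+_\tau u')-f(u)-f(u').
\]
A piecewise-linear $f$ is concave exactly when all these numbers are nonnegative.

\begin{definition}\label{def:coupling}
A \textbf{coupling} is a function $\Phi$ on $(\MM_1)_\R\times(\MM_2)_\R$ that is integer-valued on $\MM_1\times\MM_2$ and bilinear on products of cones of some rational fans $\Sigma_i$ refining $\Sigma(\MM_i)$. It is \textbf{positive} if
\[
\delta^\tau_{u,u'}\delta^\beta_{y,y'}\Phi\ge0
\]
for all charts $\tau$ of $\MM_1$ and $\beta$ of $\MM_2$ and all real $u,u',y,y'$. It is \textbf{separable} if $\Phi(u,y)=\sum_{a=1}^k\psi_a(u)\phi_a(y)$ for integral concave functions $\psi_a,\phi_a$. We then write $\Phi=\sum\psi_a\otimes\phi_a$.
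\end{definition}

Separable couplings are positive. For example, any two PL cones $\{\Psi_i\ge0\}$, where $\Psi_i$ is a minimum of finitely many points, give the separable coupling $\Psi_1\otimes\Psi_2$. The cones need not be Gorenstein or strongly convex.

\subsection{The sets $\E_\Phi$ and $\F_\Phi$ form a strict dual pair}

We identify $\E_\Phi=\MM_1\times\NN_2$ and $\F_\Phi=\MM_2\times\NN_1$ with lattices by choosing a chart of each factor.

\begin{theorem}\label{thm:dual}
The pairing \eqref{eq:pairing} is strict if and only if $\Phi$ is positive.
\end{theorem}

We call the resulting strict dual pair, of rank $r_1+r_2$, the \textbf{twisted product}.

\begin{proof}
We apply Proposition~\ref{prop:recognition}. Let $\tau$ be a chart of $\MM_1$ and $D_2$ a maximal cone of $\Sigma_2$. Let $\sigma$ be the chart of $\NN_2$ with $D_2\subseteq C_\sigma$. The cones $D=D_2\times C_\tau$ cover $(\F_\Phi)_\R$. The pairing is bilinear on their products with the analogous cones of $(\E_\Phi)_\R$. By (F2),
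\[
\pi_D(u,v)=\big(\pi_\tau(u),\ \pi_\sigma(v)-\Phi_D(u)\big),
\]
where $\Phi_D(u)$ represents $\Phi(u,\cdot)|_{D_2}$ in the chart $\sigma$. This map is triangular, and $\Phi_D(u)$ is integral when $u$ is. So (R1) always holds.

Fix $u,u'$ and put $q=\delta^\tau_{u,u'}\Phi$, a function of $y$. Let $n\in(\NN_2)_\R$ satisfy $\ww(n)=q$ on $D_2$. Then
\[
(u,v)+_D(u',v')=(u+_\tau u',\ v+_\sigma v'+_\sigma n).
\]
Pair this sum with $(y,x)$ and subtract the pairings of the two summands. The result is
\[
\delta^\tau_{u,u'}\ww(x)+\big[\pr y{v+_\sigma v'+_\sigma n}-\pr yv-\pr y{v'}-\pr yn\big]+\big[\pr yn-q(y)\big].
\]
The first two terms are nonnegative, and they vanish when $x,v,v'$ are zero. Hence (R2) holds for all $\pi_D$ if and only if $q\le\ww(n)$ for all $\tau,u,u',D_2$. By Lemma~\ref{lem:concave}, this says that every $\delta^\tau_{u,u'}\Phi$ is concave, that is, $\Phi$ is positive. Positivity is symmetric in the two variables, so it is also equivalent to the other half of (R2).
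\end{proof}

\subsection{Cone extensions of arbitrary codimension}

\begin{definition}
\textbf{Cone data of codimension $k$} on $\MM_i$ consist of a linear map $\bg_i$ from $\Z^k$ to the lattice elements of the lineality space, and a $k$-tuple $\Psi_i=(\Psi_{i,1},\dots,\Psi_{i,k})$ of integral concave functions, such that
\[
\Psi_i(m+\bg_is)=\Psi_i(m)+s\qquad(m\in\MM_i,\ s\in\Z^k).
\]
Put $\PP_i=\{\Psi_i\ge0\}$, and define $d_i\colon\NN_i\to\Z^k$ by $s\cdot d_i(n)=\pr{\bg_is}n$.
\end{definition}

Given such data for $i=1,2$, we follow \cite{EHMcone} and set
\[
\E=\{(u,v)\mid\Psi_1(u)=d_2(v)\},\qquad\F=\{(y,x)\mid\Psi_2(y)=0\}.
\]
We pair these sets by $\pr ux+\pr yv$. We identify each with a lattice by choosing charts and reducing the first coordinate modulo $\bg_i\Z^k$.

\begin{proposition}\label{prop:split}
The pair $(\E,\F)$, which we call the \textbf{cone extension}, is a strict dual pair of rank $r_1+r_2-k$. For the separable coupling $\Phi(u,y)=\Psi_1(u)\cdot\Psi_2(y)$, we have
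\[
(\E_\Phi,\F_\Phi)\cong(\E\times\Z^k,\F\times\Z^k).
\]
\end{proposition}

\begin{proof}
Put $s=\Psi_1(u)-d_2(v)$ and $u_0=u-\bg_1s$. Put $s'=d_1(x)-\Psi_2(y)$ and $y_0=y-\bg_2\Psi_2(y)$. The maps $(u,v)\mapsto(u_0,v,s)$ and $(y,x)\mapsto(y_0,x,s')$ are piecewise-linear bijections onto $\E\times\Z^k$ and $\F\times\Z^k$. Substitution gives
\[
\pr{(u,v)}{(y,x)}_\Phi=\pr{u_0}x+\pr{y_0}v+s\cdot s'.
\]
The summand $s\cdot s'$ does not affect (R1) or (R2), so Theorem~\ref{thm:dual} applies.
\end{proof}

A \textbf{Gorenstein PL cone} \cite[Definition 2.12]{EHMcone} is a cone $\{\min_j\ww(n_j)\ge0\}$ with two properties. First, for each $j$, the set where $\ww(n_j)$ vanishes and the other $\ww(n_t)$ are positive is nonempty of codimension one. Second, some lattice element $\bg$ of the lineality space has $\pr{\bg}{n_j}=1$ for all $j$. The cone is \textbf{strongly chart-convex} if none of its chart images contains a line.

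A Gorenstein PL cone thus gives cone data of codimension $1$. In that case $\E$ and $\F$ are the sets $X$ and $Y^\vee$ of \cite[Section 3]{EHMcone}, with the same pairing. Since the pairing determines the charts, $(\E,\F)$ is the Gorenstein PL cone extension.

\section{Detropicalizations of the twisted products $\E_\Phi$ and $\F_\Phi$}\label{sec:detrop}

We state the results for $\E_\Phi$. Exchanging the indices $1$ and $2$ gives those for $\F_\Phi$.

\begin{theorem}\label{thm:formula}
Let $\Phi=\sum_{a=1}^k\psi_a\otimes\phi_a$ be separable. Let $\Aa$ and $\Bb$ be detropicalizations of $\MM_1$ and $\NN_2$, with convex adapted bases $\{b_u\}$ and $\{b'_v\}$. Choose any $W_a\in\Bb$ with $\nu(W_a)=\phi_a$. Then the elements
\[
b_{(u,v)}=b_u\otimes b'_v\prod_aW_a^{-\psi_a(u)}\in\Aa\otimes\Frac\Bb
\]
form a convex adapted basis of a detropicalization $\Aa_\Phi$ of $\E_\Phi$.
\end{theorem}

Such $W_a$ exist: write $\phi_a$ as a minimum of points by Lemma~\ref{lem:concave}, and add the corresponding basis elements.

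\begin{proof}
Suppose $b_{u''}$ occurs in $b_ub_{u'}$. Each $\psi_a$ is a minimum of points, so Lemma~\ref{lem:constants}(3) gives $\psi_a(u'')\ge\psi_a(u)+\psi_a(u')$. Hence the span $\Aa_\Phi$ of the independent elements $b_{(u,v)}$ is a subalgebra. Define
\[
\nu\Big(\sum_ub_u\otimes f_u\Big)(y,x)=\min_{f_u\ne0}\big(\pr ux+\nu_y(f_u)\big).
\]
The basis $\{b_u\otimes b'_v\}$ satisfies Lemma~\ref{lem:constants}(3) for the zero coupling. So $\nu$ is multiplicative on $\Aa\otimes\Bb$, and therefore on $\Aa\otimes\Frac\Bb$. Its restriction to $\Aa_\Phi$ is given by \eqref{eq:adapted} for the pairing \eqref{eq:pairing}. Now apply Lemma~\ref{lem:constants}.
\end{proof}

For the converse, we show that every detropicalization of $\E_\Phi$ is a free module over a detropicalization of $\NN_2$, and we factor its structure constants.

\begin{theorem}\label{thm:converse}
Let $\Phi$ be positive and suppose $\E_\Phi$ is detropicalizable.
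\begin{enumerate}
\item Both $\MM_1$ and $\NN_2$ are detropicalizable.
\item For all charts $\tau$ of $\MM_1$ and $\beta$ of $\MM_2$, the coupling induced by $\Phi$ on the trivial lattices $M_\tau$ and $M_\beta$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal C$ be a detropicalization with convex adapted basis $\{b_{(u,v)}\}$. Let $\Bb$ be the span of the $b_{(0,v)}$. Set $y=0$ in Lemma~\ref{lem:constants}(3) and use (F3): this shows that $\Bb$ is a subalgebra. By the same lemma, $\Bb$ detropicalizes $\NN_2$.

Put $e_u=b_{(u,0)}$. By \eqref{eq:single}, $b_{(0,v)}e_u\in\K^*b_{(u,v)}$. So $\mathcal C$ is free over $\Bb$ on the $e_u$. Write $e_ue_{u'}=\sum c^{u''}_{u,u'}e_{u''}$ with coefficients in $\Bb$. Taking valuations gives
\begin{multline*}
\pr ux+\pr{u'}x-\Phi(u,y)-\Phi(u',y)\\
=\min_{c^{u''}_{u,u'}\ne0}\Big(\pr{u''}x-\Phi(u'',y)+\nu_y(c^{u''}_{u,u'})\Big).
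\end{multline*}
At $y=0$, this shows that every $u''$ that occurs has $\vv(u'')\ge\vv(u)+\vv(u')$, and that
\[
c_\tau(u,u'):=c^{u+_\tau u'}_{u,u'}\ne0
\]
for all $\tau$. Now let $x$ be a large multiple of a generic element of $C_\tau$. The minimum is then attained at $u''=u+_\tau u'$, so
\begin{equation}\label{eq:vertex}
\nu(c_\tau(u,u'))=\delta^\tau_{u,u'}\Phi.
\end{equation}

Compare the terms with least $\pr\cdot x$ in $(e_ue_{u'})e_{u''}=e_u(e_{u'}e_{u''})$. This shows that $c_\tau$ is a symmetric $2$-cocycle on $M_\tau$ with values in $(\Frac\Bb)^*$. An abelian extension of a free abelian group splits, so
\[
c_\tau(u,u')=\frac{\gamma(u+_\tau u')}{\gamma(u)\gamma(u')}
\]
for some $\gamma\colon\MM_1\to(\Frac\Bb)^*$. If $u,u'$ lie in one cone of $\Sigma_1$, then $c_\tau(u,u')\in\K^*$ by \eqref{eq:single}. So modulo $\K^*$, the map $\gamma$ is a homomorphism on each of finitely many finitely generated monoids covering $\MM_1$.

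Let $R\supseteq\Bb$ be the Laurent polynomial ring that Lemma~\ref{lem:constants} attaches to $\beta$. By unique factorization, there are finitely many pairwise non-associate primes $W_a\in R$ with
\[
\gamma(u)=\varepsilon(u)\prod_aW_a^{\psi_a(u)},\qquad\varepsilon(u)\in R^*.
\]
The $\psi_a$ and the exponent vector of $\varepsilon$ are integral piecewise-linear functions of $u$. Since $c_\tau(u,u')\in R$, each $\psi_a$ is concave in the chart $\tau$.

To prove (1), choose a homomorphism $R\to\K$ that kills none of the finitely many primes $W_a$ obtained as $\tau$ varies. It kills no $c_\tau(u,u')$. So the algebra $\mathcal C\otimes_\Bb\K$, with basis $\{e_u\}$, satisfies Lemma~\ref{lem:constants}(3) for $\MM_1$.

To prove (2), note that $\phi_a=\nu(W_a)$ is integral and concave in the chart $\beta$. Indeed, $W_a$ is an element of $\Bb$ times a unit of $R$. By \eqref{eq:vertex}, $\Phi(u,y)-\nu_y(\gamma(u))$ is linear in $u$ in the chart $\tau$. Also, $\nu_y(\varepsilon(u))$ is linear in $y$ in the chart $\beta$. Hence $\Phi-\sum\psi_a\otimes\phi_a$ is a finite sum of terms $l\otimes f$ and $f\otimes l$, with $l$ linear, $f$ piecewise linear, and both integral.

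On a trivial lattice, $f=f'-f''$ with $f',f''$ integral and concave. For $f''$ one can take a large multiple of $-\sum|l_j|$, where the $l_j$ are integral equations of the walls of $f$. Then $l\otimes f=l\otimes f'+(-l)\otimes f''$ is separable, and likewise so is $f\otimes l$.
\end{proof}

\begin{corollary}\label{cor:cone}
A cone extension $\E$ is detropicalizable if and only if $\MM_1$ and $\NN_2$ are. In the notation of Theorem~\ref{thm:formula}, a detropicalization is
\[
(\Aa_{\PP_1}\otimes\Bb)/\langle\zeta_1-W_1,\dots,\zeta_k-W_k\rangle.
\]
Here $\Aa_{\PP_1}$ is the span of the $b_u$ with $u\in\PP_1$, the element $\zeta_a$ is the basis element indexed by the image under $\bg_1$ of the $a$-th unit vector, and $\nu(W_a)=\Psi_{2,a}$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:formula} and~\ref{thm:converse}, for the zero coupling, show that $\E\times\Z^k$ is detropicalizable if and only if $\E$ is. The same theorems and Proposition~\ref{prop:split} now give the first assertion.

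The basis elements of $\Aa_\Phi$ indexed by $\E\times\{0\}$ span a detropicalization $\Aa_\E$ of $\E$, as at the start of the last proof. The elements $\zeta_aW_a^{-1}$ correspond to the unit vectors of $\{0\}\times\Z^k$. By \eqref{eq:single}, $\Aa_\Phi$ is the Laurent polynomial ring in these elements over $\Aa_\E$. So $\Aa_\E\cong\Aa_\Phi/\langle\zeta_aW_a^{-1}-1\rangle_a$.

The inclusion $\Aa_{\PP_1}\otimes\Bb\subseteq\Aa_\Phi$ induces a map from the displayed algebra to this quotient. Multiplication by $\zeta_a$ translates the indices $u$, up to nonzero scalars. Hence both algebras are free over $\Bb$ on $\{b_u\mid\Psi_1(u)=0\}$, and the map is an isomorphism.
\end{proof}

For $k=1$ this recovers the formula of \cite{EHMcone}.

\begin{theorem}\label{thm:trivial}
Let $\MM_1,\MM_2$ be trivial and let $\Phi$ be positive. Then $\E_\Phi$ is detropicalizable if and only if $\Phi$ is separable, and the same holds for $\F_\Phi$. If $r_1,r_2\ge2$, then there is a positive coupling no positive integer multiple of which is separable.
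\end{theorem}

\begin{proof}
A trivial lattice is detropicalized by its group algebra. So the first assertion follows from Theorems~\ref{thm:formula} and~\ref{thm:converse}(2).

For the second we may take $r_1=r_2=2$. Indeed, pulling back along coordinate projections preserves positivity, and restricting to coordinate planes preserves separability. Consider the concave functions
\begin{align*}
f_1&=\min(u_1,u_2),&f_2&=\min(0,u_1)+\min(0,u_2),\\
f_3&=\min(u_1,u_2,u_1+u_2),&f_4&=\min(0,u_1,u_2).
\end{align*}
They satisfy $f_1+f_2=f_3+f_4$; both sides are the support function of a hexagon. Put
\[
\Phi=f_1\otimes f_2+f_2\otimes f_3+f_4\otimes(f_1-f_3).
\]
For any $u,u'$, the numbers $t_i=\delta_{u,u'}f_i$ are nonnegative and satisfy $t_1+t_2=t_3+t_4$. Hence
\[
\delta_{u,u'}\Phi=t_4f_1+t_1f_2+(t_2-t_4)f_3=t_2f_1+t_3f_2+(t_4-t_2)f_4.
\]
One of these two expressions has nonnegative coefficients, so $\Phi$ is positive.

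Now consider the four operators
\[
\kappa_1=\delta_{(0,-1),(1,1)},\quad\kappa_2=\delta_{(1,0),(0,1)},\quad\kappa_3=\delta_{(0,1),(-1,-1)},\quad\kappa_4=\delta_{(-1,0),(0,-1)}.
\]
For every function $f$,
\begin{equation}\label{eq:kappa}
\kappa_1f+\kappa_2f=-f(0,1)-f(0,-1)=\kappa_3f+\kappa_4f.
\end{equation}
Direct evaluation gives
\begin{equation}\label{eq:box}
(\kappa_jf_i)_{i,j}=\begin{pmatrix}0&1&0&1\\1&0&1&0\\0&1&1&0\\1&0&0&1\end{pmatrix}.
\end{equation}
Applying $\kappa_i$ to the first variable of $\Phi$ therefore gives $f_i$. So \eqref{eq:box} is also the matrix of the numbers $(\kappa_i\otimes\kappa_j)\Phi$.

Suppose a positive multiple of $\Phi$ is separable. Then a positive multiple of \eqref{eq:box} is a sum of nonnegative matrices $(\kappa_i\psi\cdot\kappa_j\phi)_{i,j}$. By \eqref{eq:kappa}, a nonzero summand has a positive $2\times2$ submatrix with one row in $\{1,2\}$ and one in $\{3,4\}$. But any two such rows of \eqref{eq:box} are both positive in only one column. This is a contradiction.
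\end{proof}

\section{Detropicalizations in low rank}\label{sec:low}

A polyptych lattice with a Gorenstein PL cone has nonzero lineality space. We show that in rank at most $3$ this makes both it and its dual detropicalizable.

\subsection{Wall functions}

Let $(\MM,\NN)$ be a strict dual pair and $\Sigma$ a rational fan refining $\Sigma(\MM)$. For $C\in\Sigma$, let $\Lambda_C$ be the group of functions generated by the $\vv(m)$ with $m\in C\cap\MM$. If $C$ is maximal, then $\Lambda_C$ is the dual lattice of a chart of $\NN$. For $f=\sum c_wz^w\in\K[\Lambda_C]$, put $\nu(f)=\min\{w\mid c_w\ne0\}$, a function on $\NN_\R$. Extend $\nu$ to the fraction field $\K(\Lambda_C)$.

Let $\rho=C\cap C'$ be a wall. Choose $\xi\in\Lambda_C$ and $\xi'\in\Lambda_{C'}$ at lattice height one over $\rho$, on the sides of $C$ and $C'$ respectively. Then
\[
h_\rho:=\xi+\xi'
\]
is a minimum of finitely many elements of $\Lambda_\rho$. To see this, translate $\xi,\xi'$ by a lattice element far inside $\rho$. Then $\xi=\vv(m)$ and $\xi'=\vv(m')$ with all $m+_\alpha m'$ in $\rho$, and $\xi+\xi'=\min_\alpha\vv(m+_\alpha m')$.

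\begin{definition}
A \textbf{lift} of $\Sigma$ is a field $F$ with $\K$-isomorphisms $\K(\Lambda_C)\to F$, $z^w\mapsto z_C^w$, for the maximal cones $C$. At each wall $\rho=C\cap C'$ we require that $z_C^w=z_{C'}^w$ for $w\in\Lambda_\rho$, and that the \textbf{wall function} $f_\rho=z_C^\xi z_{C'}^{\xi'}$ lie in $\K[\Lambda_\rho]$ and satisfy $\nu(f_\rho)=h_\rho$.
\end{definition}

These conditions do not depend on the choice of $\xi,\xi'$. If $h_\rho=w+k\min(0,w')$ with $w'$ primitive, we call $z^w(1+z^{w'})^k$ the \textbf{binomial} wall function.

\begin{proposition}\label{prop:lift}
If $\Sigma$ has a lift, then $\MM$ is detropicalizable.
\end{proposition}

\begin{proof}
For $a_k\in\K(\Lambda_\rho)$ we have $\sum a_kz_C^{k\xi}=\sum a_kf_\rho^kz_{C'}^{-k\xi'}$. Computing $\nu$ on both sides shows that the induced valuation $\nu$ on $F$ does not depend on the cone. For $m\in\MM$, choose a maximal cone $C_0\ni m$ and put $b_m=z_{C_0}^{\vv(m)}$. We claim that $b_m\in\K[\Lambda_C]$ for every maximal $C$.

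Fix a chart $\alpha$ and a generic $n$ in the interior of $C_\alpha$. Restriction to $C_\alpha$ identifies each $\Lambda_C$ with $M_\alpha$. Write $w_C\in\Lambda_C$ for the function corresponding to $w\in M_\alpha$, and call $\pr wn$ the \emph{order} of $w$. In each cone, expand $b_m$ as a series $\sum c_C(w)z^w$ with finitely many terms below any given order.

At a wall, choose $\xi'$ to correspond to $-\xi$ in $M_\alpha$. Then $f_\rho$ is a nonzero constant plus terms of positive order. The expansion in $C'$ is obtained from that in $C$ by
\[
z^w\mapsto z^wf_\rho^{k(w)},
\]
where $k(w)$ is the height of $w$ over $\rho$, positive on the side of $C$.

Call $(w,C)$ \emph{good} if $w_C\ge\vv(m)$ on $\NN_\R$, and \emph{bad} otherwise. Suppose $(w,C)$ is good and $k(w)\ge0$. Then $z^wf_\rho^{k(w)}\in\K[\Lambda_{C'}]$ has valuation $w_C$. So all of its exponents, including $w$, are good for $C'$.

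Suppose some bad pair has nonzero coefficient, and let $w$ have least order among the exponents of such pairs. Consider any wall with $(w,C')$ bad and $k(w)\ge0$. Then $(w,C)$ is bad. Any other term contributing to $c_{C'}(w)$ would have the same height and lower order. It would be good and would make $(w,C')$ good. Hence $c_{C'}(w)$ is a nonzero multiple of $c_C(w)$.

Start at a general point of any cone for which $w$ is bad, and move in the direction $w$. We cross only such walls, each time from $C'$ to $C$, and we end in a cone containing $w$. The exponent $w$ is bad for this last cone. Its coefficient there vanishes if and only if it vanishes in the first cone. Moreover, $c_C(w)$ is the same for all maximal $C\ni w$. Indeed, these cones are connected through walls containing $w$, and crossing a wall preserves heights and fixes the terms of height zero.

By the choice of $w$, this common coefficient is nonzero. Also $w\ne\pi_\alpha(m)$, since $\pi_\alpha(m)$ is good for the cones containing it. Thus $w_{C_0}-\vv(m)$ is a nonzero linear function in a chart, and $(w,C_0)$ is bad. So $c_{C_0}(w)\ne0$, which contradicts the definition of $b_m$.

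Hence only good exponents occur. There are finitely many for each $C$, which proves the claim. Now let $\Aa=\bigcap_C\K[\Lambda_C]$. For $0\ne f\in\Aa$, the function $\nu(f)$ is integral and concave in every chart of $\NN$. By Lemma~\ref{lem:concave} it is a minimum of points. The monomial valuation $\nu_n$ has residue field $\K$. Lemmas~\ref{lem:subduction} and~\ref{lem:constants} complete the proof.
\end{proof}

\subsection{Strict dual pairs of rank two}

The following periodicities are known \cite{FZ,CS}. We include a short verification.

\begin{lemma}\label{lem:period}
Let $\ell\in\{1,2,3\}$. Over any field, let $f_i=1+x$ for odd $i$. For even $i$, let $f_i$ be monic of degree $\ell$ with constant term $1$, and assume $f_{i+2}(x)=x^\ell f_i(1/x)$. Define rational functions of $x_0,x_1$ by $x_{i-1}x_{i+1}=f_i(x_i)$. Then $x_{i+p}=x_i$, where $p=5,6,8$ for $\ell=1,2,3$ respectively.
\end{lemma}

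\begin{proof}
The case $\ell=1$ is the pentagon recurrence. In general the odd terms are determined by the even ones, and for even $i$,
\[
x_{i-2}x_ix_{i+2}-x_{i-2}-x_{i+2}=(f_i(x_i)-1)/x_i.
\]
For $\ell=2$ this relation is independent of $i$, symmetric in its three variables, and linear in each. Hence $x_{i+4}=x_{i-2}$.

For $\ell=3$, write $f_0=1+ax+bx^2+x^3$ and put $z=x_{-2}x_2-x_0-b$. The relation for $i=0$ becomes $x_0z=x_{-2}+x_2+a$. Eliminating $x_{-2}$ gives the relation for $i=2$ with $z$ in place of $x_4$, so $z=x_4$. The same computation, shifted by two, gives $x_6=x_0x_4-x_2-a=x_{-2}$, and likewise for all even indices.
\end{proof}

\begin{proposition}\label{prop:rank2}
Let $(\MM,\NN)$ be a strict dual pair of rank $2$. If $\MM$ has nonzero lineality space, then $\Sigma(\MM)$ has at most two maximal cones. Otherwise, the primitive generators $u_i$, $i\in\Z/p$, of its rays can be numbered cyclically so that consecutive ones form bases and the functions $X_i=\vv(u_i)$ satisfy
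\begin{equation}\label{eq:rank2}
X_{i-1}+X_{i+1}=\ell_i\min(0,X_i).
\end{equation}
Here $\ell_i=1$ for odd $i$, $\ell_i=\ell$ for even $i$, and $(\ell,p)$ is $(1,5)$, $(2,6)$ or $(3,8)$. In all cases the binomial wall functions give a lift of any refinement of $\Sigma(\MM)$.
\end{proposition}

\begin{proof}
If the lineality space is nonzero, the maximal cones are the plane or two half-planes, and all assertions are clear. Assume it is zero. Then $p\ge3$, and any two consecutive $X_i$ are linear coordinates on a real chart of $\NN$.

Take the minimal unimodular subdivision of $\Sigma(\MM)$ \cite[Chapter 10]{CLS}. The two neighbors of a new generator add up to $s$ times that generator, with $s\ge2$. The neighbors of $u_i$ are $(u_{i\pm1}+q_\pm u_i)/e_\pm$. Here $e_\pm$ are the indices of the two cones at $u_i$, we have $0\le q_\pm<e_\pm$, and $q_\pm=0$ only if $e_\pm=1$. With these neighbors as $\xi,\xi'$, write $h_\rho=\tilde a_iX_i+\ell_i\min(0,X_i)$ with integer coefficients. Then $\ell_i\ge1$, since distinct maximal cones give charts that are not linearly related. Thus
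\begin{equation}\label{eq:exchange}
\frac{X_{i-1}}{e_-}+\frac{X_{i+1}}{e_+}=a_iX_i+\ell_i\min(0,X_i),\qquad a_i=\tilde a_i-\frac{q_-}{e_-}-\frac{q_+}{e_+}.
\end{equation}

\emph{Step 1: all $a_i\ge0$.} In the coordinates $(X_{i-2},X_{i-1})$, the function $X_i$ has a strictly concave bend along the line $X_{i-1}=0$. It is positive on one half of that line. Near that half, $X_{i+1}/e_+=a_iX_i-X_{i-1}/e_-$. Since $X_{i+1}$ is concave, $a_i\ge0$.

\emph{Step 2: some $i$ has $a_i=0$ and $\ell_i=e_\pm=1$.} Take $n$ with $X_0(n)=0>X_1(n)$. Let $y_0=0,y_1,\dots$ be the values of $\ww(n)$ on successive generators of the subdivision. While $y_j<0$ we have $y_{j-1}+y_{j+1}=s_jy_j$, where $s_j\ge2$ at a new ray and $s_j=\tilde a_i+\ell_i$ at $u_i$. If all $s_j\ge2$, then this periodic sequence is strictly decreasing, which is absurd. So $\tilde a_i+\ell_i\le1$ for some $i$. The claim follows from Step 1.

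\emph{Step 3: all $a_i=0$.} Suppose $a_i=0<a_{i+1}$. Take $n$ with $X_{i+2}(n)=0<X_{i+1}(n)$. Then $X_i(n)>0>X_{i-1}(n)$. The function $\ww(n)$ is linear in some chart, so it vanishes on exactly two half-lines. One is spanned by $u_{i+2}$, and the other lies strictly between $u_{i-1}$ and $u_i$. Hence $X_j(n)\ne0$ for $j\not\equiv i+2$. Use \eqref{eq:exchange} at the indices $i+1,i,\dots,i+4-p$. It expresses $X_{i+3}=X_{i+3-p}$ near $n$ as a linear function of $(X_{i+1},X_{i+2})$. This contradicts $\ell_{i+2}\ge1$.

Now $q_-/e_-+q_+/e_+$ is an integer at each ray, so unimodularity passes from each cone to the next. This gives \eqref{eq:rank2}.

\emph{Step 4: the values of $\ell_i$.} Where $X_{i+1}>0$ we have $X_{i+2}=-X_i$ and
\[
X_{i+3}-X_{i-1}=\ell_{i+2}\min(0,-X_i)-\ell_i\min(0,X_i).
\]
The right side is concave in $X_i$, because $X_{i+3}$ is concave in $(X_{i-1},X_i)$. It is convex, because $X_{i-1}$ is concave in $(X_{i+2},X_{i+3})$. So $\ell_{i+2}=\ell_i$, and by Step 2 the $\ell_i$ alternate between $1$ and some $\ell$.

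While they are negative, the numbers $y_i=\sqrt{\ell_i}\,X_i(n)$ satisfy $y_{i-1}+y_{i+1}=\sqrt\ell\,y_i$. As in Step 2, this forces $\ell\le3$. The solution of \eqref{eq:rank2} with $(X_0,X_1)=(0,1)$ vanishes at $0$, at $2$, and next at $5$, $6$ or $8$ respectively. There are two zeros per period, so this last index is $p$. Lemma~\ref{lem:period} with $f_i=(1+x)^{\ell_i}$ gives the binomial lift. The extra walls of a refinement carry monomials and change nothing.
\end{proof}

\subsection{Rank three with nonzero lineality space}

Let $(\MM,\NN)$ have rank $3$, and let $\bg$ be a primitive element of the lineality space of $\MM$. The function $d=\vv(\bg)$ is linear and primitive in every chart of $\NN$, and $\pr{m+\lambda\bg}n=\pr mn+\lambda d(n)$. Identify $\MM$ and $\NN$ with fixed charts $M$ and $N$.

\begin{lemma}\label{lem:local}
For each $n_0\in N$, the pairing on $(M/\Z\bg)\times\ker d$ given by
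\[
(m,n)\mapsto\lim_{\epsilon\to0^+}\big(\pr m{n_0+\epsilon n}-\pr m{n_0}\big)/\epsilon
\]
is strict.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:recognition}. On the first factor, use the images of the maximal cones $C$ of $\Sigma(\MM)$. On the second, intersect $\ker d$ with the tangent cones at $n_0$ of the $C_\alpha\ni n_0$, and keep the intersections of dimension $2$.

By (F2), the map attached to $C_\alpha$ is $\pi_\alpha$ modulo $\bg$. The map attached to $C$ is the restriction to $\ker d$ of the directional derivative at $n_0$ of the corresponding chart of $\NN$. That derivative is a piecewise-unimodular homeomorphism preserving $d$. So (R1) holds. Condition (R2) holds because $\ww(n_0)$ is linear in these charts $\alpha$, and because the directional derivative of a concave function is concave.
\end{proof}

We write $(\overline\MM,\overline\NN)$ for the pair obtained from $n_0=0$. Thus $\overline\NN=\{d=0\}\subset\NN$.

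\begin{proposition}\label{prop:M}
$\MM$ is detropicalizable.
\end{proposition}

\begin{proof}
Let $\Gamma=\Z d\oplus\Z\min(0,d)$. An element of $\Gamma$ is specified by arbitrary integer values at $d=\pm1$. For $\gamma=ad+b\min(0,d)$, put $[\gamma]=t^a(1+t)^b\in\K(t)^*$.

\emph{Step 1: a choice of polynomials.} Let $h(d,X)$ be integral, piecewise linear, and concave in $X$. For each slope $j$ of $h(1,\cdot)$ or $h(-1,\cdot)$, let $\gamma_j$ be the least element of $\Gamma$ with $\gamma_j+jX\ge h$. It exists because both functions have the same extreme slopes as $h(0,\cdot)$. Put $[h](x)=\sum_j[\gamma_j]x^j$. For $\gamma,\gamma'\in\Gamma$ and $k\in\Z$, the definition gives
\begin{equation}\label{eq:equivariant}
[h(d,\gamma\pm X)+kX+\gamma'](x)=[\gamma']\,x^k\,[h]([\gamma]x^{\pm1}).
\end{equation}
If $h$ is concave, it is the support function of a lattice polygon, possibly degenerate. The $j$ are then the heights of the vertices, and $\gamma_j$ is the support function of the lattice points at height $j$. So in this case $[h]$ is a Laurent polynomial in $t,x$ with that Newton polygon.

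\emph{Step 2: reduction to a recurrence.} Each maximal cone $C$ of $\Sigma(\MM)$ maps into a maximal cone $\overline C$ of $\Sigma(\overline\MM)$. Restriction to $d=0$ maps $\Lambda_C+\Gamma$ onto $\Lambda_{\overline C}$ with kernel $\Gamma$. For each wall $\rho$, write $\Lambda_\rho=\Z d\oplus\Z X_\rho$. If both sides of $\rho$ lie over the same $\overline C$, then $h_\rho(0,X_\rho)$ is linear, so $h_\rho\in\Z X_\rho+\Gamma$. Hence the group $L_{\overline C}=\Lambda_C+\Gamma$ depends only on $\overline C$.

Let $F=\K(t,x_0,x_1)$. We construct homomorphisms $L_{\overline C}\to F^*$ extending $[\,\cdot\,]$, such that each $\Lambda_C$ generates $F$ and each wall function is $[h_\rho]$. By Step 1 this is a lift, and Proposition~\ref{prop:lift} applies. The condition is automatic at walls with both sides over the same $\overline C$.

If there is only one $\overline C$, send a basis $X_0,X_1$ of $L_{\overline C}$ modulo $\Gamma$ to $x_0,x_1$.

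If there are two half-planes, take a wall $\rho$ over their common boundary, and put $X_0=X_\rho$, $X_1=\xi$ and $X_{-1}=\xi'$. Send $X_i$ to $x_i$, where $x_{-1}x_1=[h_\rho](x_0)$. If a second wall $\rho'$ lies over the boundary line, then $X_{\rho'}\in\pm X_0+\Gamma$ and $h_{\rho'}\in h_\rho+\Z X_0+\Gamma$. So the condition holds there by \eqref{eq:equivariant}.

In the remaining case $\overline\MM$ is described by \eqref{eq:rank2}. For the wall $\rho_i$ over $u_i$, choose $X_i=X_{\rho_i}$ restricting to $\vv(u_i)$. The groups $L_{\overline C}$ are the $\Z X_i\oplus\Z X_{i+1}\oplus\Gamma$, and
\[
X_{i-1}+X_{i+1}=h_i(d,X_i),\qquad h_i\in h_{\rho_i}+\Z X_i+\Gamma.
\]
Here $h_i$ is concave in its second variable, and $h_i(0,X)=\ell_i\min(0,X)$. Thus $f_i=[h_i]$ is a polynomial of degree $\ell_i$ with nonzero constant term. Define $x_i\in F$ by $x_{i-1}x_{i+1}=f_i(x_i)$. Any two consecutive $x_i$ generate $F$ over $\K(t)$. By \eqref{eq:equivariant}, the assignment $X_i\mapsto x_i$ has the required properties provided that $x_{i+p}=x_i$.

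\emph{Step 3: periodicity.} Work on the slices $d=\pm1$. For $X_{i+1}\gg0$ we have $h_{i+1}=\gamma$, where $[\gamma]=f_{i+1}(0)$. In this region $X_i$ takes all real values, $X_{i+2}=\gamma-X_i$, and
\[
X_{i+3}-X_{i-1}=h_{i+2}(d,\gamma-X_i)-h_i(d,X_i).
\]
On each slice, consecutive $X_j$ are affine coordinates for a chart. As in Step 4 of Proposition~\ref{prop:rank2}, the right side is both concave and convex in $X_i$. Its slope at $+\infty$ is $-\ell_i$. Hence $h_{i+2}(d,X)=h_i(d,\gamma-X)+\ell_iX+\gamma'$ for some $\gamma'\in\Gamma$. By \eqref{eq:equivariant},
\begin{equation}\label{eq:mutation}
f_{i+2}(x)\text{ is a scalar multiple of }x^{\ell_i}f_i(f_{i+1}(0)/x).
\end{equation}

Extend $[\,\cdot\,]$ to an embedding of $\Gamma\otimes\Q$ in the multiplicative group of an algebraic closure of $\K(t)$. Its image $G$ is divisible and torsion-free. There are unique $\sigma_i\in G$ such that $f_i(x/\sigma_i)$ has equal leading and constant coefficients. They satisfy $\sigma_{i+p}=\sigma_i$. Replace $x_i$ by $\sigma_ix_i$ and $f_i(x)$ by $\sigma_{i-1}\sigma_{i+1}f_i(x/\sigma_i)$. This preserves the recurrence and \eqref{eq:mutation}. Comparing extreme coefficients in \eqref{eq:mutation} now gives $f_{i+1}(0)^{\ell_i}=1$ in $G$, so $f_{i+1}(0)=1$ for all $i$. Lemma~\ref{lem:period} gives $x_{i+p}=x_i$.
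\end{proof}

\begin{proposition}\label{prop:N}
$\NN$ is detropicalizable.
\end{proposition}

\begin{proof}
Suppose the lineality space of $\overline\NN$ contains some $n\ne0$. Then $\ww(n)=-\ww(-n)$ is both concave and convex in every chart of $\MM$. So $n$ lies in the lineality space of $\NN$, and Proposition~\ref{prop:M} applies to $(\NN,\MM)$.

We may therefore assume that $\Sigma(\overline\NN)$ has rays $n_i$, $i\in\Z/p$, with $Y_i=\ww(n_i)$ satisfying \eqref{eq:rank2}. Let $\Sigma$ be the fan obtained by cutting $\Sigma(\NN)$ along $d=0$. We construct a lift of $\Sigma$. Its walls in $d=0$ are the maximal domains in that plane on which all $\vv(m)$ are linear. These are the cones $\overline D_i$ spanned by $n_i,n_{i+1}$. Let $D_i^\pm$ be the maximal cone adjacent to $\overline D_i$ in $\pm d\ge0$. For $w\in\Lambda_D$, call $w(\bg)$ the \emph{degree} of $w$.

\emph{Step 1: the two half-spaces.} Let $\rho$ be a wall not contained in $d=0$. Since $h_\rho$ is linear along $\R\bg$, all of its linear pieces have the same degree. So $h_\rho=w+k\min(0,w')$, where $w'$ generates the degree-zero part of $\Lambda_\rho$. Give $\rho$ the binomial wall function.

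Compose the resulting isomorphisms around a ray $\R_{\ge0}n_0$ of $\Sigma$ with $d(n_0)\ne0$. The composite fixes $z^{\ww(n_0)}$. In degree zero, the isomorphisms are the binomial ones of the rank-$2$ pair of Lemma~\ref{lem:local}. So by Proposition~\ref{prop:rank2}, the composite also fixes all monomials of degree zero. It thus fixes a sublattice of finite index, and multiplies every monomial by a constant. Each crossing preserves leading coefficients with respect to a generic $\nu_m$, so these constants are $1$.

The half-spaces $\pm d>0$ are simply connected. Hence the fields $\K(\Lambda_D)$ on each side are consistently identified with one field $F_\pm$. As in Proposition~\ref{prop:lift}, $\nu$ is well defined on $F_\pm$.

\emph{Step 2: the gluing problem.} Put $x_i=z^{Y_i}\in F_\pm$. The cones $D_{i-1}^\pm$ and $D_i^\pm$ are joined through walls containing $n_i$. Crossing these walls sends a monomial to a monomial times a power of $1+x_i$. Applying $\nu$ identifies the exponents, and gives $x_{i-1}x_{i+1}=(1+x_i)^{\ell_i}$. So we may regard $F_0=\K(x_0,x_1)$ as a common subfield of $F_+$ and $F_-$, containing all the $x_i$.

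Choose $\xi_i^\pm\in\Lambda_{D_i^\pm}$ of degree $\pm1$, with monomials $\tau_i^\pm\in F_\pm$. Then $F_\pm=F_0(\tau_0^\pm)$. Put
\[
H_i=\xi_i^++\xi_i^-,\qquad R_i=(\tau_i^+/\tau_{i-1}^+)(\tau_i^-/\tau_{i-1}^-)\in F_0.
\]
Each $R_i$ is a Laurent monomial in $x_i$, $x_{i+1}$ and $1+x_i$. Also $\prod_iR_i=1$ and $\nu(R_i)=H_i-H_{i-1}$. It suffices to find
\begin{equation}\label{eq:glue}
W_i\in\K[x_i^{\pm1},x_{i+1}^{\pm1}]\quad\text{with}\quad\nu(W_i)=H_i,\quad W_i=R_iW_{i-1}.
\end{equation}
Indeed, identifying $F_-$ with $F_+$ by $\tau_0^+\tau_0^-=W_0$ then gives a lift, with wall function $W_i$ on $\overline D_i$.

\emph{Step 3: a finite extension of $F_0$.} Put $\hat x_0=x_0$ and $\hat x_1=x_1^{1/\ell}$. Define $\hat x_i$ by $\hat x_{i-1}\hat x_{i+1}=1+x_i$. Then $x_i=\hat x_i$ for even $i$, and $x_i=\hat x_i^\ell$ for odd $i$. So the $\hat x_i$ are the cluster variables of a rank-$2$ cluster algebra. They have period $p$ by Lemma~\ref{lem:period}, with the parities exchanged. By the Laurent phenomenon \cite[Theorem 3.1]{FZ}, each is a Laurent polynomial in any two consecutive ones. Extend each $\nu_m$ to $\K(\hat x_0,\hat x_1)$. Then $\nu(\hat x_i)$ is a positive multiple of $Y_i$.

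We claim that $\hat x_1,\dots,\hat x_p$ are multiplicatively independent. Fix $j$, and take $m$ with $Y_{j+1}(m)=0>Y_{j+2}(m)$. Then $Y_j(m)>0=Y_{j-1}(m)$. Since $\vv(m)$ is linear in some chart, $Y_k(m)<0$ for $j+2\le k\le j+p-2$. So these $x_k$ have positive degree in $\hat x_{j+2}$, as elements of $\K[\hat x_{j+1}^{\pm1},\hat x_{j+2}^{\pm1}]$. By the recurrence, the leading coefficient of $\hat x_k$ in $\hat x_{j+2}$ is a power of $\hat x_{j+1}$ for $j+1\le k\le j+p-1$. Hence a prime factor of $1+x_{j+1}$ divides $\hat x_j$ and no other $\hat x_k$. This proves the claim.

\emph{Step 4: the functions $W_i$.} Write $R_i=\hat x_{i-1}^{a_i}\hat x_i^{b_i}\hat x_{i+1}^{c_i}$. Independence and $\prod R_i=1$ give $a_{i+1}+b_i+c_{i-1}=0$. Therefore $R_i=\mu_i/\mu_{i-1}$, where $\mu_i=\hat x_i^{-a_{i+1}}\hat x_{i+1}^{c_i}$.

The function $H=H_i-\nu(\mu_i)$ on $\overline\MM_\R$ is thus independent of $i$. It is concave in each chart $(Y_i,Y_{i+1})$. By Lemma~\ref{lem:concave}, $H=\min_{n\in S}\ww(n)$ for a finite set $S\subset\overline\NN_\R$, where each $\ww(n)$ agrees with $H$ on an open set.

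For $n\in S$, choose $i$ with $n\in\overline D_i$. Then $\ww(n)+\nu(\mu_i)$ is a linear piece $aY_i+bY_{i+1}$ of $H_i$, so $a,b\in\Z$. Put $\theta_n=x_i^ax_{i+1}^b/\mu_i$. Since $\nu(\theta_n)=\ww(n)$ and $n\in\overline D_i$, this is a monomial in $\hat x_i,\hat x_{i+1}$ with nonnegative exponents. So for every $j$,
\[
\mu_j\theta_n\in F_0\cap\K[\hat x_j^{\pm1},\hat x_{j+1}^{\pm1}]=\K[x_j^{\pm1},x_{j+1}^{\pm1}].
\]
Set $W_j=\mu_j\sum_{n\in S}\theta_n$. The summands have distinct values under $\nu_m$ for a dense set of $m$. So $\nu(W_j)=H_j$ by continuity, and \eqref{eq:glue} holds. Proposition~\ref{prop:lift} completes the proof.
\end{proof}

We can now determine when the hypothesis of \cite[Theorem 4.17]{EHMcone} is needed.

\begin{theorem}\label{thm:range}
Let $r_1,r_2\ge2$. Consider the extensions $(\E,\F)$ built from strongly chart-convex Gorenstein PL cones in strict dual pairs of ranks $r_1$ and $r_2$.
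\begin{enumerate}
\item If $\max(r_1,r_2)\le3$, then $\E$ and $\F$ are always detropicalizable.
\item If $\max(r_1,r_2)\ge4$, then there is such an extension for which neither $\E$ nor $\F$ is detropicalizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $\MM_i$ has nonzero lineality space. If $r_i\le3$, then $\MM_i$ and $\NN_i$ are detropicalizable by Propositions~\ref{prop:lift}, \ref{prop:rank2}, \ref{prop:M} and~\ref{prop:N}. Corollary~\ref{cor:cone} gives (1).

For (2), assume $r_1\ge4$. Let $\MM_2$ be trivial, with the positive orthant as its cone. Apply Theorem~\ref{thm:trivial} to trivial lattices of ranks $2$ and $r_1-2$. It gives a twisted product $(\MM_1,\NN_1)$ of rank $r_1$ with neither member detropicalizable. By Theorem~\ref{thm:converse} and Proposition~\ref{prop:split}, it remains to find a strongly chart-convex Gorenstein PL cone in $\MM_1$.

The elements $(0,v)$ of this twisted product lie in its lineality space. Choose a primitive one, $\bg$. Choose a finite set $S\subset\{n\in\NN_1\mid\pr\bg n=1\}$ that spans every chart of $\NN_1$ over $\R$, and let $\PP_1=\{\min_{n\in S}\ww(n)\ge0\}$. Suppose $m,m'\in\PP_1$ and $m+_\alpha m'=0$. By concavity, $\vv(m)$ vanishes on $S$. It is linear in some chart, so $m=0$. Thus $\PP_1$ is strongly chart-convex.

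Now discard redundant inequalities. For each remaining $n$, there is an $m$ that violates only the inequality of $n$. At $m-\pr mn\bg$, the function $\ww(n)$ vanishes and the others are positive. The set where this happens is open in $\{\ww(n)=0\}$, which is a hyperplane in some chart. So $\PP_1$ is Gorenstein.
\end{proof}

\section{Examples and Further Questions}\label{sec:examples}

\begin{example}
Let $\Bb$ be a detropicalization of $\NN_2$ with a convex adapted basis, and let $W_1,\dots,W_k\in\Bb$ be any nonzero elements. Take the trivial lattice $\MM_1=\prod_a\Z^{d_a}$, with $\psi_a=\min(0,u_{a,1},\dots,u_{a,d_a})$ and $\phi_a=\nu(W_a)$. Theorem~\ref{thm:formula} gives
\[
\Aa_\Phi=\Bb[x_{a,j}]/\langle x_{a,0}x_{a,1}\cdots x_{a,d_a}-W_a\mid1\le a\le k\rangle.
\]
So this algebra detropicalizes a polyptych lattice with a strict dual. The dual is detropicalizable exactly when $\MM_2$ is. The step can be repeated indefinitely, without the hypothesis on dual cones in \cite[Proposition 4.18]{EHMcone}.
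\end{example}

\begin{example}\label{ex:nonseparable}
Separability is not necessary when an input is nontrivial. Let $\MM_1$ be the twisted product of $\Z$ and $\Z$ by $2\min(0,u)\min(0,y)$. Its lineality space is spanned by $\bg=(0,1)$, and the two chart sums of $e_\pm=(\pm1,0)$ are $0$ and $2\bg$. Let $\MM_2=\Z^2$, and take $f_i,\kappa_j$ from the proof of Theorem~\ref{thm:trivial}. Define $\Phi$, linear in the first variable on both maximal cones, by
\[
\Phi(e_+,\cdot)=0,\qquad\Phi(e_-,\cdot)=-f_1-f_4,\qquad\Phi(\bg,\cdot)=f_2-f_4.
\]
In the two charts, $\delta_{e_+,e_-}\Phi$ equals $f_1+f_4$ and $f_2+f_3$. Every $\delta^\tau_{u,u'}\Phi$ is a nonnegative multiple of one of these, so $\Phi$ is positive. The lineality space of $\E_\Phi$ contains $\Z\bg\times\NN_2$. Its fan therefore has at most one wall, and $\E_\Phi$ is detropicalizable by Proposition~\ref{prop:lift}.

Suppose $\Phi$ is separable. For an integral concave $\psi$, the two values of $\delta_{e_+,e_-}\psi$ are nonnegative integers of equal parity. Hence $f_1+f_4=q+2q'$ and $f_2+f_3=q+2q''$, with $q,q',q''$ integral and concave. By \eqref{eq:box}, $\kappa_3q=0$, so $\kappa_3q''=1$, while $\kappa_1q''=\kappa_2q''=0$. This contradicts \eqref{eq:kappa}.
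\end{example}

The following two questions concern cases that do not arise for cone extensions. We have not settled them.

\begin{question}
For nontrivial detropicalizable inputs, separability of $\Phi$ is sufficient for $\E_\Phi$ to be detropicalizable, and separability in every pair of charts is necessary. By Example~\ref{ex:nonseparable}, the first condition is too strong. What is the exact condition?
\end{question}

\begin{question}
Both members of a strict dual pair are detropicalizable in rank at most $2$, and in rank $3$ if either lineality space is nonzero. Does this remain true in rank $3$ when both lineality spaces are zero?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alt} K. Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. \textbf{128} (1997).

\bibitem{AH} K. Altmann and J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006).

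\bibitem{ALPP} G. Aubrun, L. Lami, C. Palazuelos and M. Pl\'avala, \emph{Entangleability of cones}, Geom. Funct. Anal. \textbf{31} (2021).

\bibitem{CS} L. Chekhov and M. Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. IMRN (2014).

\bibitem{CEHM} A. Cook, L. Escobar, M. Harada and C. Manon, \emph{Gorenstein-Fano polytopes and compactifications of rank 2 polyptych lattices}, arXiv:2408.01788.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{EHM} L. Escobar, M. Harada and C. Manon, \emph{Geometric families of degenerations from mutations of polytopes}, arXiv:2408.01785.

\bibitem{EHMcone} L. Escobar, M. Harada and C. Manon, \emph{A construction of polyptych lattices via a pair of Gorenstein PL cones}, arXiv:2609.32549.

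\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{FH} N. Fujita and A. Higashitani, \emph{Polyptych lattices and marked chain-order polytopes}, arXiv:2603.21588.

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{GS} M. Gross and B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. \textbf{72} (2006).

\bibitem{KM} K. Kaveh and C. Manon, \emph{Khovanskii bases, higher rank valuations, and tropical geometry}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019).

\bibitem{Man} T. Mandel, \emph{Classification of rank 2 cluster varieties}, arXiv:1407.6241.

\bibitem{Oda} T. Oda, \emph{Geometry of tropical mutation surfaces with a single mutation}, arXiv:2510.11991.

\bibitem{PR} S. Popescu and D. Rohrlich, \emph{Quantum nonlocality as an axiom}, Found. Phys. \textbf{24} (1994).

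\end{thebibliography}

\end{document}
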